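# Disjointness Is as Easy as Equality over Half-Duplex Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—Two players hold subsets of an $n$-element set and must decide, without error, whether the subsets are disjoint. They share a half-duplex channel: in every round each player either listens or sends one of $q$ symbols, and a player who sends hears nothing. We show that the optimal number of rounds is $n/\log_2(2q+1)+O(n^{4/5}\log n)$. The cases $q=1$ and $q=2$ are the models *with zero* and *with silence* of Hoover, Impagliazzo, Mihajlin and Smal. There the best known upper bounds had leading terms $0.6615n$ and $n/2$, and closing the gaps to the lower bounds was an open problem. The correct terms are $n/\log_2 3\approx0.6309n$ and $n/\log_2 5\approx0.4307n$, the same as for Equality. The protocol reduces Disjointness to two messages followed by an equality test. A timing code then runs the test and delivers later messages in the same rounds: the tested string fixes who speaks next, while the pauses and the symbols carry the messages.

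**Index Terms**—Communication complexity, half-duplex constraint, set disjointness, equality, timing, balanced codes, covering designs.

## I. Introduction

A half-duplex protocol is a two-party protocol in which each player decides alone, round by round, whether to send or to listen. Both players may send at once, and then both symbols are lost. Both may listen, and then they hear silence. We study the deterministic complexity of Disjointness in this model. Alice holds $x\subseteq[n]$, Bob holds $y\subseteq[n]$, and $\mathrm{DISJ}_n(x,y)=1$ if and only if $x\cap y=\emptyset$. Logarithms are binary, and $h$ is the binary entropy function.

The obvious strategy lets one player do all the talking. With $q$ transmission symbols and silence, this takes about $n/\log(q+1)$ rounds. For Equality, the leading coefficient can be lowered to $1/\log 3$ for $q=1$ and to $1/\log 5$ for $q=2$, because players with equal inputs can use them to decide who speaks [2]. Disjoint sets provide no such common string, and all known protocols for Disjointness are slower [2]–[4]. Whether they must be is Open Problem 2 of Dementiev et al. [4]. We show that they need not be.

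The following example shows the mechanism. Let $q=1$. Alice holds a string $e$ and Bob a string $e'$, each with four bits and two ones. They read their strings as a speaking order, where 1 stands for Alice and 0 for Bob. The player whose turn it is waits for a number of rounds and then sends a pulse, which ends the turn. The two waiting times of a player may be any nonnegative integers with sum at most 2, so they represent one of six messages.

In Table I, Alice sends the message $(1,0)$ and Bob the message $(0,2)$. The symbol N means listening. In the first run the strings agree, and each player reads the other's message off the pauses. In the second run each player believes that the second turn belongs to the other. The channel stays silent, which reveals that $e\ne e'$.

**Table I.** The speaking order tests equality, and the pauses carry messages.

| Strings | Player | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
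|---|---|---|---|---|---|---|---|---|---|
| $e=1001$ | Alice | N | 1 | N | N | N | N | 1 | N |
| $e'=1001$ | Bob | N | N | 1 | N | N | 1 | N | N |
| $e=1001$ | Alice | N | 1 | N | N | N | N | N | N |
| $e'=1100$ | Bob | N | N | N | N | N | N | N | N |

With long strings, this code tests $2/3$ bit and delivers $h(2/3)\approx0.918$ bit per round. The sum is $\log 3$. Hence the full rate of an equality test is available even when more than half of the bits are ordinary message bits.

Section II reviews earlier work, and Section III defines the model. Section IV presents the timing code and a region of rates that it achieves. In Section V we reduce Disjointness to a workload that fits this region and prove that the optimal number of rounds $D_q$ satisfies

$$D_q(\mathrm{DISJ}_n)=\frac{n}{\log(2q+1)}+O\!\left(n^{4/5}\log n\right).\tag{1}$$

Section VI gives numerical values. Section VII extends the protocol to finding intersections of size $o(n)$, and contrasts (1) with an explicit function for which the obvious strategy is nearly optimal.

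## II. Related Literature

In Yao's classical model [1], exactly one player speaks in each round, and Equality and Disjointness both require $n+1$ bits. Hoover, Impagliazzo, Mihajlin and Smal [2] introduced half-duplex protocols in order to study Karchmer–Wigderson games. The model has since been used in work on the Karchmer–Raz–Wigderson conjecture [5], [6]. Its three variants differ in what two listening players receive: a silence symbol, the bit 0, or bits chosen by an adversary. The adversarial variant behaves differently from the other two and is not treated here; see [7]–[9].

For Equality, [2] determined the complexities $n/\log 5+o(n)$ with silence and $n/\log 3+o(n)$ with zero. For Disjointness with silence, it gave the upper bound $\lceil n/2\rceil+2$. Dementiev, Ignatiev, Sidelnik, Smal and Ushakov [3] proved the lower bounds $n/\log5$ and $n/\log3$ for Disjointness, and an upper bound of $3n/4+o(n)$ with zero.

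The closest work is that of Dementiev et al. [4], who improve the last bound to $0.6615n+O(\log^2n)$. One branch of their protocol reduces the remaining instance to Equality and then solves it. We use two ideas from this line of work. One is that equal inputs can dictate who speaks, with a count to rule out unnoticed collisions [2]. The other is that part of Disjointness can be turned into Equality [4]. Our reduction is different, and our equality tests share their rounds with the rest of the protocol.

Coding by timing is well established in information theory [10]. Kramer [11] observed that a half-duplex relay can convey data through its choice of listening slots. Lutz, Hausl and Kötter [12] built codes for relay cascades that place a fixed number of transmission symbols in the slots left free by a neighbor's data-dependent schedule. Each of our players uses a codebook of this form. In our setting, however, the players do not know whether they agree on the schedule, and deciding this is part of the task.

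The other ingredients are classical. We balance strings by Knuth's method [13]. Random supersets were applied to Disjointness by Håstad and Wigderson [14], and compression by syndromes goes back to Wyner [15]. The fact that a random binary matrix is invertible with constant probability was used by Tolhuizen [16] for zero-error coding on a two-way channel.

## III. Communication Model and Information Flow

### A. Communication Model

Fix an integer $q\ge1$. In each round, each player chooses an action from $\{1,\dots,q\}\cup\{\mathrm N\}$. A player who chooses N listens and observes the action of the other player. A player who chooses any other action sends that symbol and observes nothing.

The *view* of a player records that player's actions and observations. Each round adds one of $2q+1$ events to it: sent one of $q$ symbols, heard one of $q$ symbols, or heard N. Each action is a function of the player's input and current view. At the end, both players must output $f(x,y)$ on every input pair. We write $D_q(f)$ for the least worst-case number of rounds. Local computation is free.

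For $q=2$ this is the model with silence of [2]. For $q=1$ it is equivalent to the model with zero. In that model a listener cannot distinguish "send 0" from "receive", so a player can replace "send 0" by listening and ignoring the result.

In rounds agreed upon in advance, a player can send one bit per round by choosing between N and 1. We say that such bits are sent *directly*.

### B. Information Flow

The ground set is cut into short blocks. In each block one player is the *leader* and the other is the *follower*. The leader sends an *opening*, and the follower sends a *reply*. Each player then computes a *test string*. The two test strings agree if and only if the sets are disjoint on that block.

These three steps must occur in order for any one block, but different blocks can be at different steps. We group the blocks into batches and run a pipeline. One use of the timing code carries the openings of a batch, the replies of the previous batch, and the test of the batch before that. Leaders are assigned so that the two directions carry nearly equal loads.

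## IV. A Timing Code for Simultaneous Exchange and Testing

### A. General Idea and Codebook Sizes

An *exchange with test* is the following task. Alice holds a message and a string $e$. Bob holds a message and a string $e'$ of the same length as $e$. Both must learn whether $e=e'$. If the strings are equal, each must also learn the other's message.

Fix integers $\kappa\ge1$ and $w\ge0$. A codeword consists of symbols $s_1,\dots,s_\kappa\in\{1,\dots,q\}$ and waiting times $d_1,\dots,d_\kappa\ge0$ with $\sum_\ell d_\ell\le w$. The number of codewords is

$$M=q^{\kappa}\binom{\kappa+w}{\kappa}.\tag{2}$$

**Lemma 1.** An exchange with test, with strings of $2\kappa$ bits and $M$ possible messages in each direction, can be performed in $2(\kappa+w)+\lceil\log(2\kappa+1)\rceil+3$ rounds.

*Proof.* The players first balance their strings as in [13]. Complementing the bits of $e$ one at a time changes its weight in unit steps from $|e|$ to $2\kappa-|e|$. So there is a $j\in\{0,\dots,2\kappa\}$ such that complementing the first $j$ bits gives weight $\kappa$.

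Alice sends $j$ directly, and both players complement their first $j$ bits. This does not affect whether $e=e'$. Bob reports with one bit whether his string now has weight $\kappa$. If it does not, then $e\ne e'$ and they stop. From now on both strings have weight $\kappa$.

The main part lasts $2(\kappa+w)$ rounds. Each player represents the message by a codeword and works through turns $1,\dots,2\kappa$. Alice *claims* turn $i$ if $e_i=1$, and Bob claims it if $e'_i=0$. Thus each claims $\kappa$ turns. A player follows three rules.

- In the $\ell$th claimed turn, listen for $d_\ell$ rounds, then send $s_\ell$ and move to the next turn. If a transmission symbol is heard during the wait, *fail*.
- In an unclaimed turn, listen until a transmission symbol is heard. Record the symbol and the waiting time, and move to the next turn.
- Fail if the main part ends before turn $2\kappa$ is complete.

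A player who has failed or completed all turns listens for the rest of the main part. In two final rounds the players report whether they failed. They declare $e=e'$ if and only if neither did.

Suppose that $e=e'$. Every turn is claimed by exactly one player and ends in the same round for both. All turns together take at most $2\kappa+2w$ rounds. Nobody fails, and each player records the other's codeword.

Suppose that $e\ne e'$. Since the weights agree, some turn is claimed by neither player. Let $i$ be the first such turn, and assume that nobody fails. We show by induction that both players complete each earlier turn in the same round. This is clear for a turn claimed by one player. In a turn claimed by both, the waiting times must be equal, since otherwise the player who waits longer hears a symbol and fails. So both send in the same round and move on together.

Hence the players enter turn $i$ together and listen until the main part ends. Neither completes that turn, so both fail, a contradiction. ∎

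### B. Example

The second run in Table I detects a disagreement at once. Detection can also be delayed. Let $q=1$, $\kappa=w=2$, $e=1001$ and $e'=0101$, so that both players claim the first turn.

If Alice's first waiting time is 1 and Bob's is 2, Bob hears her pulse and fails. If both waiting times are 1, the pulses collide in round 2 and neither player notices. But neither claims the second turn, so both fail when time runs out. Balancing guarantees that a turn claimed twice is always accompanied by an unclaimed turn.

### C. Rate Region

Let $\nu$ denote the fraction of rounds that contain a transmission, and put

$$\rho(\nu)=h(\nu)+\nu\log q.$$

Let $\mathcal R_q$ be the set of nonnegative triples $(R_A,R_B,R_E)$ such that, for some $\nu\in[1/2,1]$,

$$\max\{R_A,R_B\}\le\frac{\rho(\nu)}2,\qquad R_A+R_B+R_E\le\rho(\nu)+\nu.\tag{3}$$

The set $\mathcal R_q$ is convex because $\rho$ is concave. At $\nu=2q/(2q+1)$ we have

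$$\rho(\nu)+\nu=\log(2q+1).\tag{4}$$

**Lemma 2.** Let $(R_A,R_B,R_E)\in\mathcal R_q$, $t\ge2$ and $\Delta\ge0$. Suppose that Alice's message, Bob's message and the test strings have publicly known lengths of at most $tR_A+\Delta$, $tR_B+\Delta$ and $tR_E+\Delta$ bits, respectively. Then an exchange with test can be performed in $t+O(\Delta+\log t)$ rounds.

*Proof.* By sending or comparing at most $\lceil\Delta\rceil$ bits of each string directly, we may assume that $\Delta=0$. Let the three lengths be $n_A,n_B,n_E$. Choose $\nu$ as in (3), and set

$$\kappa=\lceil\nu t/2\rceil,\qquad w=\lceil(1-\nu)t/2\rceil,\qquad L=\lceil t\rho(\nu)/2\rceil.$$

By (3), $n_A,n_B\le L$ and

$$n_E\le2\kappa+(L-n_A)+(L-n_B).$$

Pad the test strings with zeros and cut each into three parts of lengths $2\kappa$, $L-n_A$ and $L-n_B$. Alice appends her second part to her message, and Bob appends his third part to his. Both extended messages have $L$ bits.

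The function $(\kappa+w)h(\kappa/(\kappa+w))$ is nondecreasing in each variable. The standard estimate for binomial coefficients and (2) therefore give

$$\log M\ge\frac t2\rho(\nu)-\log(\kappa+w+1).$$

So all but $O(\log t)$ bits of each extended message fit into a codeword, and the remaining bits are sent directly.

The players apply Lemma 1, with the first parts as the strings to be tested. If these agree, the extended messages are delivered correctly. Bob then compares the second parts, Alice compares the third parts, and each reports the result with one bit. Since $2(\kappa+w)\le t+4$, the claim follows. ∎

## V. Complexity Results

Throughout this section, $\tau=1/\log(2q+1)$. We begin with the lower bound. For $q=1,2$ it is due to [3], and we include a proof for all $q$.

**Lemma 3.** $D_q(\mathrm{DISJ}_n)\ge\tau n$.

*Proof.* Consider a protocol with $t$ rounds. Suppose that the inputs $(x,y)$ and $(x',y')$ give Alice the same view. Then on $(x,y')$ both players have the same views as on $(x',y')$. This follows by induction on the rounds: given the same past, Alice takes the same action with $x$ as with $x'$, and Bob acts as he does on $(x',y')$.

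Apply this with $y=[n]\setminus x$ and $y'=[n]\setminus x'$. Alice has the same input and view on $(x,y')$ as on $(x,y)$, so she outputs 1. Hence $x\subseteq x'$, and by symmetry $x=x'$. The $2^n$ complementary pairs thus give distinct views, and $(2q+1)^t\ge2^n$. ∎

Next we describe the reduction on one block. Its cost per coordinate is bounded by the vector

$$v(\alpha)=(v_1,v_2,v_3)(\alpha)=\begin{cases}(0.3,\ 0.3,\ 0.3),&0\le\alpha\le0.3,\\ (h(\alpha)-2\alpha,\ \alpha,\ \alpha),&0.3<\alpha\le0.5,\\ (0,\ 1-\alpha,\ \alpha),&0.5<\alpha\le1.\end{cases}\tag{5}$$

**Lemma 4.** Let $b$ be a positive multiple of 10. The leader holds $x\subseteq[b]$, whose size $a=\alpha b$ is known to both players, and the follower holds $y\subseteq[b]$. There is a procedure with

- an opening of at most $bv_1(\alpha)+O(\log b)$ bits,
- a reply of at most $bv_2(\alpha)$ bits, and
- test strings of at most $bv_3(\alpha)$ bits,

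such that the test strings agree if and only if $x\cap y=\emptyset$. All three lengths depend only on $a$ and $b$.

*Proof.* In the three ranges of (5), set $u=a+3b/10$, $u=2a$ and $u=b$, respectively. Then $u$ is a positive integer with $a\le u\le b$. The players fix two families in advance.

The first is a family of $u$-subsets of $[b]$ such that every $a$-subset lies in some member. A uniformly random $u$-subset contains a given $a$-subset with probability

$$p=\binom ua\Big/\binom ba.$$

With $\lceil b/p\rceil$ independent choices, some $a$-subset is missed with probability at most $2^be^{-b}<1$. Hence such a family exists with at most $\lceil b/p\rceil$ members.

The second is a family of $(u-a)\times u$ matrices over $\mathbb F_2$. We require that for every set of $a$ columns, some member becomes an invertible square matrix when those columns are deleted. If $u=a$, the empty matrix suffices. Otherwise, a random matrix works for a given set with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Since $2^u(3/4)^{3u}<1$, a family of at most $3u$ matrices suffices. Discard members that lack full row rank. For each remaining member $P$, fix an $a\times u$ matrix $Q$ such that the rows of $P$ and $Q$ together form a basis of $\mathbb F_2^u$.

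The leader chooses a set $U\supseteq x$ from the first family and indexes the columns by $U$ in increasing order. Put

$$V=\{z\in\mathbb F_2^U: z_i=0\text{ for all }i\in x\}.$$

The leader chooses a matrix $P$ from the second family that maps $V$ bijectively onto $\mathbb F_2^{u-a}$. The opening consists of the indices of $U$ and $P$.

Let $z\in\mathbb F_2^U$ be the indicator vector of $y\cap U$. The reply is $Pz$. The leader computes the unique $\hat z\in V$ with $P\hat z=Pz$. The test strings are $Q\hat z$ for the leader and $Qz$ for the follower.

If $x\cap y=\emptyset$, then $z\in V$, so $\hat z=z$ and the test strings agree. Conversely, if $Q\hat z=Qz$, then $P\hat z=Pz$ gives $z=\hat z\in V$. Since $x\subseteq U$, this means that $x\cap y=\emptyset$.

The reply has $u-a$ bits and the test strings have $a$ bits, as allowed by (5). The opening has at most

$$\log(1/p)+O(\log b)\le bh(a/b)-uh(a/u)+O(\log b)$$

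bits. In the second and third ranges this is the claimed bound. In the first range the main term is $bg(\alpha)$, where

$$g(\alpha)=h(\alpha)-(\alpha+0.3)\,h\!\left(\frac{\alpha}{\alpha+0.3}\right).$$

We have $g'(\alpha)=\log\frac{1-\alpha}{\alpha+0.3}>0$ on $(0,0.3]$. Therefore $g(\alpha)\le h(0.3)-0.6<0.3$. ∎

Suppose that Alice's set has density $\alpha$ on a block and Bob's has density $\beta$. List the loads in the order Alice to Bob, Bob to Alice, test. They are bounded by $v(\alpha)$ if Alice leads, and by

$$\bar v(\beta)=(v_2(\beta),v_1(\beta),v_3(\beta))$$

if Bob leads. A suitable mixture of the two always fits the timing code.

**Lemma 5.** For all $\alpha,\beta\in[0,1]$ there is a $\lambda\in[0,1]$ such that

$$\lambda v(\alpha)+(1-\lambda)\bar v(\beta)\in\tau\mathcal R_q.$$

*Proof.* See the Appendix. ∎

**Theorem 1.** For every fixed $q\ge1$,

$$\frac n{\log(2q+1)}\le D_q(\mathrm{DISJ}_n)\le\frac n{\log(2q+1)}+O\!\left(n^{4/5}\log n\right).$$

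In particular, the half-duplex complexity of Disjointness is $n/\log3+o(n)$ with zero and $n/\log5+o(n)$ with silence.

*Proof.* The lower bound is Lemma 3.

For the upper bound, let $b$ be a multiple of 10, to be chosen below. Add fewer than $b$ unused elements to the ground set and cut it into blocks of size $b$. Both players directly announce the sizes of their sets in every block. This takes $O((n/b+1)\log b)$ rounds.

The *type* of a block is its pair of densities $(\alpha,\beta)$. There are at most $(b+1)^2$ types, and we process them one after another.

Fix a type and take $\lambda$ from Lemma 5. Group the blocks of this type into batches of $b$ blocks. Fewer than $b$ blocks are left over, and on those the players exchange their sets directly in at most $2b^2$ rounds. In each batch, Alice leads the first $\lfloor\lambda b\rfloor$ blocks and Bob leads the others.

If there are $J\ge1$ batches, the players run $J+2$ phases. Phase $j$ is one exchange with test:

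- each player's message consists of that player's openings for batch $j$ and replies for batch $j-1$;
- each player's test string is the concatenation of that player's test strings for batch $j-2$.

Parts belonging to nonexistent batches are replaced by zeros. If a test fails, or if a leftover block contains a common element, the players stop and output 0. If this never happens for any type, they output 1.

We first check correctness. As long as all tests succeed, all messages are delivered correctly. Thus the replies and test strings used in the next phase are exactly those of Lemma 4. The test in that phase fails if and only if the batch under test contains a common element. Every block is either tested or exchanged directly, so the output is correct.

We now count rounds. By Lemma 4, the three lengths in a phase are bounded by the coordinates of

$$b^2\big(\lambda v(\alpha)+(1-\lambda)\bar v(\beta)\big)$$

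plus $O(b\log b)$. This error term includes the rounding of $\lambda b$. By Lemma 5, we can apply Lemma 2 with $t=\tau b^2$ and $\Delta=O(b\log b)$. So every phase takes $\tau b^2+O(b\log b)$ rounds.

There are at most $(n+b)/b^2$ batches in all. Each type also contributes at most two extra phases and its leftover blocks, which together cost $O(b^2)$ rounds. The total is therefore at most

$$\tau n+O\!\left(\frac nb\log b+b^4\right).\tag{6}$$

Taking $b=10\lceil n^{1/5}\rceil$ completes the proof. ∎

*Remarks:*

1. The protocol is deterministic and correct on every input. Randomness is used only to prove that the two families in Lemma 4 exist.
2. The players agree on a speaking order only when the batch under test is disjoint. This is enough, because a disagreement already determines the answer.
3. The coefficient $\tau$ is forced by complementary pairs, on which Disjointness is an equality test. Theorem 1 shows that the other disjoint pairs do not raise it.

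## VI. Numerical Examples

### A. Leading Coefficients

Table II compares Theorem 1 with earlier protocols.

**Table II.** Coefficient of $n$ in the number of rounds for $\mathrm{DISJ}_n$.

| $q$ | One player speaks | Best earlier upper bound | Optimal (Theorem 1) |
|---|---|---|---|
| 1 (with zero) | 1 | 0.6615 [4] | 0.6309 |
| 2 (with silence) | 0.6309 | 0.5 [2] | 0.4307 |
| 3 | 0.5 | – | 0.3562 |
| 4 | 0.4307 | – | 0.3155 |

### B. Two Block Types

Let $q=1$ and $\alpha=\beta=1/2$. With $\lambda=1/2$, the load per coordinate is $(0.25,0.25,0.5)$. At $\nu=2/3$, a budget of $0.6309$ rounds per coordinate tests $0.4206$ bit through the speaking order and delivers $0.2897$ bit in each direction. The spare message capacity carries the remaining $0.0794$ test bit, and the budget is used exactly.

Sharing the rounds is essential here. Sending the replies directly and then running an optimal Equality protocol would cost $0.5+0.5/\log3\approx0.8155$ rounds per coordinate. That is worse than the bound of [4].

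Now let $\alpha=\beta=1/3$. With $\lambda=1/2$, the load is approximately $(0.2925,0.2925,0.3333)$. The messages slightly exceed the capacity $0.2897$ available at $\nu=2/3$. At $\nu=3/5$, the same budget delivers $0.3063$ bit in each direction and tests $0.3786$ bit, which suffices.

## VII. Extension to Other Functions

### A. Small Intersections

A failed test locates a common element within one batch. The players can therefore find a sublinear number of common elements without changing the leading term.

**Theorem 2.** Fix $q\ge1$ and let $k=k(n)=o(n)$. In $n/\log(2q+1)+o(n)$ rounds, both players can learn whether $|x\cap y|\le k$ and, if so, learn $x\cap y$. The leading term is optimal even for the decision problem.

*Proof.* Run the protocol of Theorem 1 with $b\to\infty$ slowly enough that $b^4=o(n)$ and $kb^2=o(n)$. Record the common elements of the leftover blocks instead of stopping at them.

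When a test fails, the players exchange their sets on the tested batch directly. They then repeat the phase with both test strings replaced by zeros, so that its messages are delivered. They stop once more than $k$ common elements are known.

Each failure reveals at least one new common element and costs $O(b^2)$ additional rounds. There are at most $k+1$ failures, so (6) grows by $o(n)$. Batches that pass their test contain no common element. Thus, if the players do not stop early, they know all of $x\cap y$.

For the lower bound, put $k$ fixed elements into both sets. The decision problem becomes $\mathrm{DISJ}_{n-k}$, and Lemma 3 applies. ∎

### B. An Explicit Function with No Gain

For comparison, we note that some explicit functions gain almost nothing from a data-dependent speaking order. Random functions have this property [4]. Finding an explicit function of maximum complexity is Open Problem 3 of [4].

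Li's two-source extractor [17] gives a constant $c$ and polynomial-time computable functions $f_n:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ with the following property for large $n$: $f_n$ is not constant on any $X\times Y$ with $|X|,|Y|\ge n^c$.

Given a protocol with $t$ rounds, restrict each player in each round to the inputs that take that player's most frequent action. There are $q+1$ actions. We end with a rectangle on which both views are constant and whose sides have size at least $2^n/(q+1)^t$. The function is constant on this rectangle, since Alice's output depends only on her input there and Bob's only on his. Hence

$$D_q(f_n)\ge\frac{n-c\log n}{\log(q+1)}.$$

Every Boolean function of two $n$-bit inputs has a protocol with $\lceil n/\log(q+1)\rceil+1$ rounds. So $f_n$ has maximum complexity up to an additive $O(\log n)$.

## VIII. Conclusion

We have determined the leading term of the half-duplex complexity of Disjointness with zero, with silence, and for every larger transmission alphabet. It equals the lower bound given by complementary pairs. The protocol creates strings that agree whenever the sets are disjoint and uses them to schedule its own later transmissions.

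We have not optimized the term $O(n^{4/5}\log n)$, and its true order remains open. Our method also leaves open the complexity of Inner Product with zero, for which [4] lists bounds with leading terms of about $0.7202n$ and $7n/8$.

## Appendix

**Lemma 6.** For every $\alpha\in[0,1]$, we have $v_1(\alpha)\le v_2(\alpha)$, and the vector

$$v^*(\alpha)=\left(\frac{v_1(\alpha)+v_2(\alpha)}2,\ \frac{v_1(\alpha)+v_2(\alpha)}2,\ v_3(\alpha)\right)$$

lies in $\tau\mathcal R_q$.

*Proof.* The inequality is immediate in the first and third ranges of (5). In the second range it reads $h(\alpha)\le3\alpha$. This holds because $h(\alpha)/\alpha$ is decreasing and $h(0.3)<0.882$.

Put $m=v_1+v_2$ and $s=v_1+v_2+v_3$. By (3), it suffices to find $\nu\in[1/2,1]$ such that

$$m\le\tau\rho(\nu),\qquad s\le\tau(\rho(\nu)+\nu).\tag{7}$$

The function $h(\alpha)-\alpha$ has maximum $\log(3/2)<0.585$ at $\alpha=1/3$ and decreases afterwards. Also, $h(0.4)<0.971$. This gives the following bounds.

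| Range | $(m,s)$ | Upper bound |
|---|---|---|
| $0\le\alpha\le0.3$ | $(0.6,\ 0.9)$ | $(0.6,\ 0.9)$ |
| $0.3<\alpha\le0.4$ | $(h(\alpha)-\alpha,\ h(\alpha))$ | $(0.585,\ 0.971)$ |
| $0.4<\alpha\le0.5$ | $(h(\alpha)-\alpha,\ h(\alpha))$ | $(0.571,\ 1)$ |
| $0.5<\alpha\le1$ | $(1-\alpha,\ 1)$ | $(0.5,\ 1)$ |

Let $q\ge2$ and take $\nu=2q/(2q+1)$. By (4), the right-hand sides of (7) are $1-\tau\nu$ and $1$. For $q=2$ we have $\tau\nu=0.8/\log5<0.35$. For $q\ge3$ we have $\tau\nu<1/\log7<0.36$. So (7) holds in all four rows.

Let $q=1$. For the first two rows take $\nu=3/5$. Then

$$\tau\rho(\nu)=\frac{h(3/5)}{\log3}>0.612,\qquad\tau(\rho(\nu)+\nu)=\frac{h(3/5)+3/5}{\log3}>0.991.$$

For the last two rows take $\nu=2/3$. Then

$$\tau\rho(\nu)=\frac{h(2/3)}{\log3}>0.579,\qquad\tau(\rho(\nu)+\nu)=1.$$

Again (7) holds in every row. ∎

*Proof of Lemma 5.* By Lemma 6, the first coordinate of $v(\alpha)$ is at most its second, and the first coordinate of $\bar v(\beta)$ is at least its second. Hence there is a $\lambda\in[0,1]$ for which the first two coordinates of $\lambda v(\alpha)+(1-\lambda)\bar v(\beta)$ are equal. Averaging these two coordinates leaves the vector unchanged, so

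$$\lambda v(\alpha)+(1-\lambda)\bar v(\beta)=\lambda v^*(\alpha)+(1-\lambda)v^*(\beta).$$

The right-hand side lies in $\tau\mathcal R_q$ by Lemma 6 and convexity. ∎
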